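\documentclass[11pt]{amsart}

\usepackage{geometry,amssymb}
\newtheorem{propo}{Proposition}[section]
\newtheorem{lemma}[propo]{Lemma}
\newtheorem{corol}[propo]{Corollary}
\newtheorem{theo}[propo]{Theorem}
\theoremstyle{remark}
\newtheorem{remar}[propo]{Remark}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\ka}{\kappa}
\newcommand{\lam}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\si}{\sigma}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\sq}{\sqsubseteq}

\begin{document}

\title[Occurrence of weights in irreducible representations]{Occurrence of weights in irreducible representations of simple algebraic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a simple algebraic group in characteristic $p>0$. We give a criterion for an arbitrary weight to occur in an arbitrary irreducible $G$-module: subtract from the weight a nearest weight of each Steinberg factor in turn, and check whether the remainder is zero. There is no restriction on $p$, on the type of $G$, or on the number of factors. In non-special characteristic we deduce a classification of the irreducible modules which have the same weights as in characteristic $0$. We also decide which characters of a maximally split torus occur in an irreducible representation of a finite group of Lie type in defining characteristic.
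\end{abstract}

\maketitle

\section{Introduction}

In characteristic $0$ it is easy to tell whether a weight occurs in an irreducible representation of a simple algebraic group: its dominant conjugate has to lie below the highest weight. In characteristic $p>0$ the same test is valid for $p$-restricted highest weights. This was proved by Suprunenko \cite{Su} in type $A$ and by Premet \cite{Pr} in general, apart from some cases with $p\le 3$ which are examined in \cite{z09}. For other highest weights the test fails. Steinberg's theorem presents the weight system as a sum of sets, one for each $p$-adic digit of the highest weight. Such a sum has holes, and the presentation gives no way to locate them other than a search through all decompositions.

\medskip
\noindent
{\bf Problem.} Given an irreducible representation of a simple algebraic group in characteristic $p>0$ and a weight $\mu$, decide whether $\mu$ occurs in the representation.

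\medskip

Baranov and Zalesski \cite{BZ} pointed out this difficulty and settled the case where $\mu=0$ and the representation has two tensor factors. They regarded the case of more factors as out of reach even for $\mu=0$; see also \cite[Problem 31]{z25}. Here we solve the problem for all weights and all irreducible representations.

Let $G$ be simple and simply connected of rank $n$, with root system $R$, simple roots $\al_i$ and fundamental weights $\om_i$. The weight lattice $\Omega$ spans a Euclidean space $E$. For a dominant weight $\lam$ let $V_\lam$ be the irreducible $G$-module with highest weight $\lam$. We write $X(\lam)$ for its set of weights, and $\Pi(\lam)$ for the corresponding set in characteristic $0$. Put $e(G)=1$ for types $A,D,E$, $e(G)=2$ for types $B,C,F$, and $e(G)=3$ for $G_2$. Our main result is the following.

\begin{theo}\label{t1}
Let $G$ and $p$ be arbitrary, and let $\lam=\lam_0+p\lam_1+\dots+p^k\lam_k$, where the $\lam_i$ are $p$-restricted. Let $\mu\in E$. Put $\mu_{k+1}=\mu$, and for $i=k,k-1,\dots,0$ put
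$$\mu_i=\mu_{i+1}-p^i\nu_i,$$
where $\nu_i$ is any weight of $V_{\lam_i}$ for which $p^i\nu_i$ is nearest to $\mu_{i+1}$. Then $\sum p^i\nu_i$ is a weight of $V_\lam$ nearest to $\mu$. In particular, $\mu$ is a weight of $V_\lam$ if and only if $\mu_0=0$.
\end{theo}

Thus no choice ever has to be revised. For $p>e(G)$ the procedure can be carried out with fundamental weights only.

\begin{corol}\label{t2}
Let $p>e(G)$. Expand the coefficients of $\lam$ in base $p$, so that $\lam=q_1\om_{j_1}+\dots+q_s\om_{j_s}$, where $q_1\ge\dots\ge q_s\ge1$ are powers of $p$ and each term occurs at most $p-1$ times. Start with $x=\mu$, and for $t=1,\dots,s$ do the following: replace $x$ by its dominant conjugate, and then subtract from it a nearest vector of the form $q_t\nu$ with $\nu$ dominant and $\nu\preceq\om_{j_t}$. Then $\mu$ is a weight of $V_\lam$ if and only if the final vector is $0$.
\end{corol}

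For a classical group there are at most $n$ candidates for $\nu$ at each step (Table \ref{ta}). So the number of arithmetic operations is polynomial in $n$, $p$ and the number of tensor factors.

Next we determine exactly how far Premet's theorem extends beyond restricted weights. A \emph{chain} is a sequence $j_1,\dots,j_m$ ($m\ge1$) of distinct nodes of the Dynkin diagram in which consecutive nodes are joined by single bonds.

\begin{theo}\label{t3}
Let $p>e(G)$ and $\lam=\sum a_i\om_i$. Then $X(\lam)=\Pi(\lam)$ if and only if the following holds for every power $q>1$ of $p$. Let $k_i\in\{0,\dots,q-1\}$ be the residue of $a_i$ modulo $q$. Then every chain $j_1,\dots,j_m$ with $a_{j_1}\ge q$ satisfies
\begin{equation}\label{ch}
k_{j_1}+2k_{j_2}+\dots+mk_{j_m}\ \ge\ m(q-1),
\end{equation}
and the inequality is strict if $\al_{j_m}$ is long and is joined to a short simple root $\al_h$ with $k_h=0$.
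\end{theo}

Much of the interest in weights comes from eigenvalues of semisimple elements of finite groups of Lie type, see \cite{z09,z25}. There the problem is to decide which characters of a finite torus occur in a module. Let $F$ be a Steinberg endomorphism of $G$, and identify $\Omega$ with the character group of an $F$-stable maximal torus $T$. Then $F$ acts on $E$, and $FR=\{q_\al\al\mid\al\in R\}$ for certain powers $q_\al$ of $p$. The irreducible $G^F$-modules in characteristic $p$ are the $V_\lam$ with $\lam=\sum a_i\om_i$ and $a_i<q_{\al_i}$ for all $i$ \cite[Theorem 43]{St}. We call such $\lam$ \emph{$F$-restricted}.

For a character $\theta$ of $T^F$ let $\Lambda_\theta$ be the set of $y\in E$ such that $Fy-y$ is a weight restricting to $\theta$. This is a coset of $\Omega$, so it is a union of at most $n+1$ cosets of the root lattice $Q$. Let $R_\theta$ be the set of roots whose coroots take integer values on $\Lambda_\theta$. We call $(T,\theta)$ \emph{maximally split} if $F$ preserves, up to positive scalars, some positive system of $R_\theta$ (cf.\ \cite[\S5]{DL}). This holds for every $\theta$ if $T$ lies in an $F$-stable Borel subgroup. It holds for every $T$ if $\theta$ is non-singular, that is, if $R_\theta$ is empty.

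\begin{theo}\label{t4}
Let $\lam$ be $F$-restricted, let $(T,\theta)$ be maximally split, and let $N$ be the sum of the heights of the positive coroots. For each coset $C\subseteq\Lambda_\theta$ of $Q$ with $(F-1)C\subseteq\lam+Q$, choose a shortest vector $y_0\in C$ and put $y_{t+1}=Fy_t-b_t$, where $b_t$ is a weight of $V_\lam$ nearest to $Fy_t$. Then $\theta$ occurs in the restriction of $V_\lam$ to $T^F$ if and only if $|y_{t+1}|=|y_t|$ for some such $C$ and some $t\le N$.
\end{theo}

Here $N=O(n^3)$, and the weights $b_t$ are supplied by Theorem \ref{t1}.

The argument in \cite{BZ} compares weights in the dominance order, under which $X(\lam)$ is not closed. We use instead a separate order for each tensor factor, and show that subtracting a nearest weight is monotone from one order to the next (Lemma \ref{mono}). These orders are a form of the Bruhat order of the affine Weyl group. The one-factor statement, Proposition \ref{pi}, is close to known results on minimal elements in that order \cite{He} and to the local optimality criteria of discrete convex analysis (see \cite{Iw} for root systems). We prove it directly, in the spirit of \cite{Ste}. In type $A$ a single step of our procedure is the step of Ryser's algorithm \cite{Ry}, and the success of greedy methods for sizes which divide one another is familiar from bin packing \cite{CGJ}.

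\medskip
{\it Notation.} Simple roots and coordinate vectors $\ep_i$ are as in \cite{Bo}, and $W$ is the Weyl group. We write $\lan x,\al\ran=2(x,\al)/(\al,\al)$, and $s_\al$ for the reflection in $\al$. The relation $\mu\preceq\nu$ means that $\nu-\mu$ is a sum of simple roots. The \emph{support} of a sum of simple roots is the set of nodes occurring in it. A weight $\sum a_i\om_i$ is \emph{supported on} a set $\Sigma$ of roots if $a_i=0$ whenever $\al_i\notin\Sigma$. For a root system $S$ we write $\Omega(S)$ and $\Pi_S(\lam)$ for the analogues of $\Omega$ and $\Pi(\lam)$.

\section{Preliminaries}

A set of weights is \emph{saturated} if together with $x$ it contains $x-c\al$ for all roots $\al$ and all integers $c$ with $0\le c\le\lan x,\al\ran$. The next lemma is standard and holds for every root system; see \cite[Ch.~VIII, \S7]{Bo8}.

\begin{lemma}\label{std}
The set $\Pi(\lam)$ consists of the $W$-conjugates of the dominant weights $\mu\preceq\lam$. It is the least saturated set containing $\lam$, and it is the intersection of $\lam+Q$ with the convex hull of $W\lam$. Moreover, $\Pi(\lam)+\Pi(\lam')=\Pi(\lam+\lam')$.
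\end{lemma}

By Steinberg's tensor product theorem \cite[Theorem 41]{St}, for $p$-restricted $\lam_i$ we have
\begin{equation}\label{st}
X(\lam_0+p\lam_1+\dots+p^k\lam_k)=X(\lam_0)+pX(\lam_1)+\dots+p^kX(\lam_k).
\end{equation}

\begin{theo}\label{prem}\cite[Theorem 1]{Pr}
If $p>e(G)$ and $\lam$ is $p$-restricted, then $X(\lam)=\Pi(\lam)$.
\end{theo}

For $p=e(G)$ we need three further facts. Let $\widetilde R$ consist of the long roots of $R$ and the $p$-multiples of the short roots.

\begin{lemma}\label{spec}
Let $p=e(G)$ and let $\lam=\lam'+\lam''$ be $p$-restricted, with $\lam'$ supported on the short roots and $\lam''$ on the long roots.
\begin{itemize}
\item[$(1)$] $V_\lam\cong V_{\lam'}\otimes V_{\lam''}$ {\rm \cite[Corollary of Theorem 41]{St}}.
\item[$(2)$] There is an isogeny from $G$ onto the simply connected group $G'$ of the dual type which identifies the root system of $G'$ with $\widetilde R$. The module $V_{\lam''}$ is the pull-back of an irreducible $G'$-module whose highest weight is $p$-restricted and supported on the short roots {\rm \cite[Theorem 28]{St}, \cite[\S2]{BZ}}.
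\item[$(3)$] If $G=C_n$ then $X(\lam')=\Pi(\lam')$ {\rm \cite[Proposition 13]{z09}}.
\end{itemize}
\end{lemma}

\section{Nearest points in weight lattices}\label{s3}

In this section $R$ is any reduced root system spanning $E$. An \emph{$R$-step} replaces a vector $x\in E$ by
$$x-c\al,\qquad\text{where }\al\in R,\ c\in\ZZ,\ 0\le c\le\lan x,\al\ran.$$
We write $y\sq_R x$ if $y$ is obtained from $x$ by a sequence of $R$-steps and elements of $W$. A subset of $E$ is \emph{$R$-closed} if together with $x$ it contains all $y\sq_R x$. Since $x-c\al$ lies on the segment from $x$ to $s_\al x$,
\begin{equation}\label{norm}
y\sq_R x\quad\text{implies}\quad |y|\le|x|,\ \text{ with equality only if }y\in Wx.
\end{equation}

A root system $S$ is a \emph{dilation} of $R$ if $S=\{m_\al\al\mid\al\in R\}$ with positive integers $m_\al$. Then $S$ has the same Weyl group as $R$, and $\Omega(S)\subseteq\Omega(R)$. The $S$-steps are the $R$-steps with $c\in m_\al\ZZ$.

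\begin{lemma}\label{sum}
Let $S$ be a dilation of $R$. If $A\subseteq E$ is $R$-closed and $B\subseteq\Omega(R)$ is $S$-closed, then $A+B$ is $S$-closed.
\end{lemma}

\begin{proof}
The sum is $W$-invariant. Let $a\in A$, $b\in B$, $c\in m_\al\ZZ$ and $0\le c\le\lan a+b,\al\ran$. Put $d=\lan b,\al\ran\in\ZZ$. If $c\le d$ then $b-c\al\in B$. Otherwise $0<c-d\le\lan a,\al\ran$, and
$a+b-c\al=(a-(c-d)\al)+s_\al b\in A+B$.
\end{proof}

Let $S$ be a dilation of $R$. We call a finite non-empty set $A\subseteq\Omega(R)$ \emph{$(R,S)$-admissible} if it is $S$-closed and for every $x\in E$ there is $a\in A$ such that
\begin{equation}\label{adm}
x-a\sq_R x-a'\quad\text{for all }a'\in A.
\end{equation}
By \eqref{norm}, the elements $a$ satisfying \eqref{adm} are then exactly the elements of $A$ nearest to $x$. If $A$ is $(R,S)$-admissible, then $qA$ is $(qR,qS)$-admissible.

\begin{lemma}\label{mono}
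Let $A$ be $(R,S)$-admissible, let $y\sq_S y'$, and let $a\in A$ be nearest to $y$. Then $y-a\sq_R y'-a'$ for all $a'\in A$.
\end{lemma}

\begin{proof}
The set $D=\{z\mid z\sq_R y'-a'\}$ is $R$-closed, so $D+A$ is $S$-closed by Lemma \ref{sum}. It contains $y'$, and hence $y$. Thus $y-a''\in D$ for some $a''\in A$, and $y-a\sq_R y-a''\sq_R y'-a'$.
\end{proof}

\begin{propo}\label{chain}
Let $R_0,\dots,R_{k+1}$ be root systems, each a dilation of the preceding one, and let $A_i$ be $(R_i,R_{i+1})$-admissible for $0\le i\le k$. Then $A=A_0+\dots+A_k$ is $(R_0,R_{k+1})$-admissible. Furthermore, let $x\in E$, and for $i=k,\dots,0$ let $a_i\in A_i$ be nearest to $x-a_k-\dots-a_{i+1}$. Then $a_0+\dots+a_k$ is an element of $A$ nearest to $x$.
\end{propo}

\begin{proof}
We may assume $k>0$. By induction, $B=A_0+\dots+A_{k-1}$ is $(R_0,R_k)$-admissible, and $b=a_0+\dots+a_{k-1}$ is an element of $B$ nearest to $x-a_k$. The set $A=B+A_k$ lies in $\Omega(R_0)$ and is $R_{k+1}$-closed by Lemma \ref{sum}. Let $a'\in A_k$ and $b'\in B$. Then $x-a_k\sq_{R_k}x-a'$, so Lemma \ref{mono} gives $x-a_k-b\sq_{R_0}x-a'-b'$. This proves both assertions.
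\end{proof}

It remains to find admissible sets. We start with an exchange property.

\begin{lemma}\label{exch}
Let $b,b'\in\Pi(\lam)$ be dominant with $b'\not\preceq b$. Then there is a positive root $\al$ such that $b+\al\in\Pi(\lam)$ and $\lan b'-b,\al\ran\ge2$.
\end{lemma}

\begin{proof}
Write $\de=b'-b=\de_+-\de_-$, where $\de_\pm$ are sums of simple roots with disjoint supports. Then $\de_+\ne0$ and $b+\de_+\preceq\lam$. Express $\de_+$ as a sum of as few positive roots as possible. No two of them have negative inner product. If $\al$ is one of them, then $(\de_+,\al)\ge(\al,\al)$ and $(\de_-,\al)\le0$, so
\begin{equation}\label{two}
b+\al\preceq\lam\quad\text{and}\quad(\de,\al)\ge(\al,\al).
\end{equation}
Now let $\al$ be a positive root of maximal height satisfying \eqref{two}. It suffices to show that $b+\al$ is dominant.

Suppose that $\lan b+\al,\al_i\ran<0$, and put $t=-\lan\al,\al_i\ran$. Then $0\le\lan b,\al_i\ran\le t-1$. Hence $\be=\al+\al_i$ is a root and $\lan\de,\al_i\ran\ge1-t$. As $\lan\lam-b-\al,\al_i\ran>0$, the root $\al_i$ occurs in $\lam-b-\al$, so $b+\be\preceq\lam$. Finally,
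$$(\de,\be)-(\be,\be)=(\de,\al)-(\al,\al)+\tfrac12(\al_i,\al_i)\bigl(\lan\de,\al_i\ran+2t-2\bigr)\ge0.$$
So $\be$ satisfies \eqref{two}, contrary to the choice of $\al$.
\end{proof}

\begin{propo}\label{pi}
The set $\Pi(\lam)$ is $(R,S)$-admissible for every dilation $S$ of $R$.
\end{propo}

\begin{proof}
Being saturated, $\Pi(\lam)$ is $S$-closed. Let $x\in E$. The \emph{alcoves} are the components of the complement of the hyperplanes $\lan\,\cdot\,,\al\ran=c$ with $\al\in R$, $c\in\ZZ$. Choose a point $z$ in an alcove whose closure contains $x$. After conjugating $x$ and $z$, we may assume that $z$ is dominant.

Suppose that $b$ and $b+\al$ lie in $\Pi(\lam)$, where $\al\in R$, and that $\lan z-b,\al\ran>1$. Then $b+\al$ is strictly nearer to $z$ than $b$ is. Moreover $\lan x-b,\al\ran\ge1$, so $x-b-\al\sq_R x-b$. Call $b$ \emph{stable} if there is no such $\al$. We see that for each $a'\in\Pi(\lam)$ there is a stable $b$ with $x-b\sq_R x-a'$. So it is enough to show that there is only one stable weight.

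A stable weight $b$ is dominant, since $\lan b,\al_i\ran<0$ would give $b+\al_i\in\Pi(\lam)$ and $\lan z-b,\al_i\ran>1$. Suppose that $b\ne b'$ are stable, say $b'\not\preceq b$, and take $\al$ from Lemma \ref{exch}. Then $b+\al\in\Pi(\lam)$, and $b'-\al\in\Pi(\lam)$ because $\lan b',\al\ran\ge2$. As $\lan z,\al\ran\notin\ZZ$, stability gives $\lan z-b,\al\ran<1$ and $\lan b'-z,\al\ran<1$. Adding these, we get $\lan b'-b,\al\ran<2$, a contradiction.
\end{proof}

\section{Occurrence of a given weight}

From now on $R$ is the root system of $G$. In this section we deal with the case $p>e(G)$.

\begin{proof}[Proof of Theorem {\rm\ref{t1}} for $p>e(G)$]
By Theorem \ref{prem} and Proposition \ref{pi}, the set $p^iX(\lam_i)$ is $(p^iR,p^{i+1}R)$-admissible. Apply Proposition \ref{chain} to the sum \eqref{st}.
\end{proof}

\begin{proof}[Proof of Corollary {\rm\ref{t2}}]
By \eqref{st}, Theorem \ref{prem} and Lemma \ref{std}, we have $X(\lam)=\sum_t q_t\Pi(\om_{j_t})$. Put $q_0=q_1$. The $t$-th summand is $(q_tR,q_{t-1}R)$-admissible, so Proposition \ref{chain} applies. All summands are $W$-invariant, so the current vector may be replaced by a conjugate at any stage. Finally, if $x$ and $\nu$ are dominant then $(x,w\nu)\le(x,\nu)$ for all $w\in W$, so a nearest weight can be found among the dominant ones.
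\end{proof}

For the classical groups the candidates are listed in Table \ref{ta}, where $\om_0=0$.

\begin{table}[h]
\centering
\caption{\label{ta} Dominant weights $\nu\preceq\om_j$.}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|c}
\hline
Type and node & $\nu$\\ \hline\hline
$A_n$, all $j$;\quad $B_n$, $j=n$;\quad $D_n$, $j\ge n-1$ & $\om_j$\\ \hline
$B_n$, $j<n$ & $\om_j,\om_{j-1},\dots,\om_0$\\ \hline
$C_n$, all $j$;\quad $D_n$, $j\le n-2$ & $\om_j,\om_{j-2},\om_{j-4},\dots$\\ \hline
\end{tabular}
\end{table}

In type $A$, with weights written as integer vectors, the step for the term $q\om_j$ subtracts $q$ from each of the $j$ largest entries. For instance, let $G=A_3$, $p=3$ and
$$\lam=(22,18,4,0)=9\om_2+3\om_1+3\om_2+3\om_3+\om_1+\om_2+\om_2+\om_3.$$
Keeping the entries sorted, we get
\begin{multline*}
(12,11,11,10)\to(11,10,3,2)\to(10,8,3,2)\to(7,5,3,2)\to(4,2,2,0)\\
\to(3,2,2,0)\to(2,2,1,0)\to(1,1,1,0)\to(0,0,0,0).
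\end{multline*}
So the roots are weights of $V_\lam$. The vector $(11,11,11,11)$ ends at $(1,0,0,-1)$, so $0$ is not a weight.

\begin{remar}
For partitions $\lam,\mu$ of $d$, the multiplicity of the Young module $Y^\lam$ in the permutation module $M^\mu$ of the symmetric group $S_d$ equals the multiplicity of $\mu$ in the $SL_{d+1}$-module $V_\lam$ \cite{Ja,Kl}. So the same rule decides whether $Y^\lam$ is a summand of $M^\mu$.
\end{remar}

\section{The special characteristics}

We now treat $p\le e(G)$. For $p=e(G)$ we insert $\widetilde R$ between $R$ and $pR$.

\begin{lemma}\label{short}
Let $p=e(G)$, and let $\lam$ be $p$-restricted and supported on the short roots. Then $X(\lam)=\Pi(\lam)$.
\end{lemma}

\begin{proof}
Let $\lam\ne0$. For $C_n$ this is Lemma \ref{spec}(3), and for $B_n$ the weight $\lam=\om_n$ is minuscule. For the other types we use the dimensions listed in \cite{Lu}. The modules $V_{\om_1},V_{2\om_1}$ for $G_2$ and $V_{\om_4},V_{\om_3+\om_4}$ for $F_4$ have dimensions $7$, $27$, $26$, $4096$, as in characteristic $0$.

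There remains $V_{\om_3}$ for $F_4$, of dimension $246$. In characteristic $0$ the dimension is $273$, and the dominant weights $\om_3,\om_1,\om_4,0$ have multiplicities $1,2,5,9$ and orbits of sizes $96,24,24,1$. The loss of $\om_1$ or $\om_4$ would lower the dimension by at least $48$. The weight $0$ occurs because $24$ does not divide $246$.
\end{proof}

\begin{propo}\label{all}
For all $G$ and $p$, and every $p$-restricted $\lam$, the set $X(\lam)$ is $(R,pR)$-admissible.
\end{propo}

\begin{proof}
If $X(\lam)=\Pi(\lam)$, use Proposition \ref{pi}. If $p=e(G)$, then $X(\lam)=\Pi(\lam')+\Pi_{\widetilde R}(\lam'')$ by Lemmas \ref{spec} and \ref{short}. The first summand is $(R,\widetilde R)$-admissible and the second is $(\widetilde R,pR)$-admissible, so Proposition \ref{chain} applies.

Finally let $G=G_2$ and $p=2$. The modules $V_{\om_2}$ and $V_{\om_1+\om_2}$ have dimensions $14$ and $64$, as in characteristic $0$, while $X(\om_1)$ is the set of six short roots \cite{Lu}. This set is $2R$-closed, since $\lan b,\al\ran\le2$ for every short root $b$ and every $\al\in R$. To verify \eqref{adm} we may assume that $x$ is dominant. If $\lan b,\al_i\ran=-c<0$, then $x-s_{\al_i}b=x-b-c\al_i$ arises from $x-b$ by an $R$-step. Hence $x-\om_1\sq_R x-b$ for all short roots $b$.
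\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{t1}}]
Combine \eqref{st} with Propositions \ref{all} and \ref{chain}.
\end{proof}

\section{Occurrence of all weights}

In this section we prove Theorem \ref{t3}. Fix an integer $q\ge2$. For dominant weights $\ka,\om$ we always have $\Pi(\ka)+q\Pi(\om)\subseteq\Pi(\ka+q\om)$. If equality holds, we say that $\ka$ \emph{absorbs} $\om$. Lemma \ref{std} gives the following two properties.
\begin{itemize}
\item[(a)] If $\ka$ absorbs $\om$, then so does $\ka+\ka'$ for every dominant $\ka'$.
\item[(b)] If $\ka$ absorbs $\om$ and $\om'$, then it absorbs $\om+\om'$.
\end{itemize}
We say that a dominant weight $\ka=\sum k_i\om_i$ satisfies $(H_l)$ if \eqref{ch} holds for all chains starting at $l$. It satisfies $(H_l^+)$ if, in addition, these inequalities are strict in the cases named in Theorem \ref{t3}.

\begin{propo}\label{ade}
If $R$ is of type $A$, $D$ or $E$ and $\ka$ satisfies $(H_l)$, then $\ka$ absorbs $\om_l$.
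\end{propo}

\begin{proof}
Let $(\al,\al)=2$ for all roots. It suffices to show that the $W$-invariant set $Y=\Pi(\ka)+q\Pi(\om_l)$ is saturated. If it is not, there are $x\in Y$ and $\ga\in R$ with $(x,\ga)<0$ and $x+\ga\notin Y$.

\smallskip
\emph{Step 1: a decomposition of $x$.} Among the $\nu\in\Pi(\om_l)$ with $q\nu$ nearest to $x$, choose one with $(\nu,\ga)$ maximal. By Proposition \ref{pi}, the weight $\si=x-q\nu$ lies in $\Pi(\ka)$. Since $|\si-q\be|^2=|\si|^2-2q((\si,\be)-q)$ for $\be\in R$, the choice of $\nu$ implies:
\begin{equation}\label{loc}
\text{if }\ \be\in R,\ \nu+\be\in\Pi(\om_l)\ \text{ and }\ (\be,\ga)>0,\quad\text{then }\ (\si,\be)\le q-1.
\end{equation}
As $\si+\ga\notin\Pi(\ka)$, we have $(\si,\ga)\ge0$. Hence $(\nu,\ga)<0$ and $\nu+\ga\in\Pi(\om_l)$. Now $x+\ga=(\si-(q-1)\ga)+q(\nu+\ga)$, so $\si-(q-1)\ga\notin\Pi(\ka)$. Therefore
\begin{equation}\label{sg}
0\le(\si,\ga)\le q-2.
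\end{equation}
After conjugating $x,\ga,\nu,\si$ by an element of $W$, we may assume that $\si+\ga/2$ is dominant. Then $\ga$ is positive. Both $\si$ and $\si+\ga$ are dominant, because $|(\ga,\al_i)|\le1$ for $\al_i\ne\ga$.

\smallskip
\emph{Step 2: a root $\be\succeq\ga$ whose support contains $l$ and which satisfies}
\begin{equation}\label{sb}
(\si+r\ga,\be)\le q-1+r\quad\text{for }0\le r\le1.
\end{equation}
If $l$ is in the support of $\ga$, take $\be=\ga$ and use \eqref{sg}. Otherwise $(\om_l-\nu,\ga)>0$. The irreducible module of highest weight $\om_l$ over the complex Lie algebra is spanned by ordered monomials in the negative root vectors $f_\be$, applied to a highest weight vector. Here $\be$ runs over the positive roots whose support contains $l$. Order these so that the roots with $(\be,\ga)>0$ stand on the left. A non-zero monomial vector of weight $\nu$ then begins with some $f_\be$ such that $(\be,\ga)>0$, and so $\nu+\be\in\Pi(\om_l)$. Since $\be\ne\ga$, we have $(\be,\ga)=1$, and \eqref{sb} follows from \eqref{loc}. The root $\be-\ga$ has a positive coefficient at $\al_l$, so $\be\succeq\ga$.

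\smallskip
\emph{Step 3: a node $j$.} Let $r\ge0$ be the largest real number such that, for $y=\si+r\ga$, all coefficients in $\ka-y=\sum c_i\al_i$ are non-negative. As $\si+\ga$ is dominant and not in $\Pi(\ka)$, we have $r<1$. So $y$ is dominant, and $c_j=0$ for some $j$ in the support of $\ga$.

If $r>0$, we can choose $j$ so that also $(y,\al_j)>0$. Indeed, if $c_j=0$ and $(y,\al_j)=0$, then $(\ka-y,\al_j)\ge0$ forces $c_i=0$ for all neighbours $i$ of $j$. The claim follows, since the support of $\ga$ is connected and $(y,\ga)>0$.

\smallskip
\emph{Step 4: the contradiction.} Let $l=j_1,\dots,j_m=j$ be the chain from $l$ to $j$, and let $\de_s$ be the root $\al_{j_s}+\dots+\al_{j_m}$. Put
$$f(z)=\sum_{s=1}^m(z,\de_s)=\sum_{t=1}^m t\,(z,\al_{j_t}).$$
Then $f(\al_i)\le0$ for all $i\ne j$. As $c_j=0$, condition $(H_l)$ gives $f(y)\ge f(\ka)\ge m(q-1)$.

The support of $\be$ is connected and contains $l$ and $j$, so $\de_s\preceq\be$. Also $\de_m=\al_j\preceq\ga$. Hence $(\si,\de_s)\le q-1$ for all $s$, and $(\si,\de_m)\le q-2$. If $r=0$, this gives $f(y)<m(q-1)$, a contradiction.

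Let $r>0$. As $c_j=0$ and $\ka-\si\in Q$, the coefficient of $\al_j$ in $r\ga$ is an integer. So its coefficient in $\ga$, and hence in $\be$, is at least $2$. It follows that $\de_s\ne\ga$, whence $(\ga,\de_s)\le1$, and that $(y,\de_s)<(y,\be)\le q-1+r$. If $(\si,\de_s)=q-1$, the last inequality forces $(\ga,\de_s)\le0$, so $(y,\de_s)\le q-1$. If $(\si,\de_s)\le q-2$, as is the case for $s=m$, then $(y,\de_s)\le q-2+r<q-1$. Again $f(y)<m(q-1)$.
\end{proof}

\begin{propo}\label{bcfg}
Suppose that $R$ has two root lengths and $q$ is odd. If $\ka=\sum k_i\om_i$ satisfies $(H_l^+)$ and $k_l=q-1$, then $\ka$ absorbs $\om_l$.
\end{propo}

\begin{proof}
Let $\Sigma$ be the system of roots of the same length as $\al_l$, and let $W'$ be generated by the reflections in the simple roots of the other length. Then $W=W(\Sigma)W'$, and the simple roots of $\Sigma$ are the $W'$-conjugates of those $\al_i$ which lie in $\Sigma$. So the diagram of $\Sigma$ arises from the corresponding part of the diagram of $R$ by replacing the node at the multiple bond with several copies. The result is $D_n$ or $A_1^n$ for $R=B_n,C_n$, $D_4$ for $R=F_4$, and $A_2$ for $R=G_2$.

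A weight supported on $\Sigma$ is fixed by $W'$, so it has the same coefficient at all copies of a node. A chain of $\Sigma$ starting at a copy of $l$ either is a copy of a chain of $R$, or ends at another copy of $l$. In the latter case \eqref{ch} follows from its last term alone, as soon as the coefficient at $l$ is at least $q-1$. Hence Proposition \ref{ade} and (b) give
\begin{equation}\label{sub}
\Pi_\Sigma(\xi)+q\Pi_\Sigma(\om_l)=\Pi_\Sigma(\xi+q\om_l)\quad\text{if $\xi$ is supported on $\Sigma$ and satisfies $(H_l)$.}
\end{equation}
Put $\ka^\circ=\sum_{\al_i\in\Sigma}k_i\om_i$. This weight satisfies $(H_l)$.

\smallskip
\emph{Case 1: $\al_l$ is short.} Then $\ZZ\Sigma=Q$. For $\xi$ supported on $\Sigma$ we have $W(\Sigma)\xi=W\xi$, so $\Pi_\Sigma(\xi)=\Pi(\xi)$ by Lemma \ref{std}. Thus $\ka^\circ$ absorbs $\om_l$, and so does $\ka$ by (a).

\smallskip
\emph{Case 2: $R=B_n$ and $l<n$.} By (a) we may assume $k_n\le1$. Let $s$ be the largest index with $k_s\ne0$. Condition $(H_l^+)$ for the chain $l,\dots,n-1$ shows that $s>l$. We claim that
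$$\Pi(\xi)=\Pi_\Sigma(\xi)\cup\Pi_\Sigma(\xi-\ep_s)\quad\text{for }\xi=\ka\text{ and }\xi=\ka+q\om_l.$$
By the branching rule from $B_n$ to $D_n$ \cite[\S8.1]{GW}, the set $\Pi(\xi)$ is the union of the $\Pi_\Sigma(\tau)$ with $\tau\in\xi+\ZZ^n$ and $\xi_1\ge\tau_1\ge\xi_2\ge\dots\ge\xi_n\ge|\tau_n|$ in $\ep$-coordinates. These $\tau$ include $\xi$ and $\xi-\ep_s$. In general $\xi-\tau$ is a sum of vectors $\ep_i$ with $i\le s$, in which $\ep_n$ occurs at most once. So $\xi-\tau$ or $\xi-\ep_s-\tau$ is a sum of positive long roots, and the claim follows.

It now suffices to show that $\ka$ and $\ka-\ep_s$ absorb $\om_l$ as weights of $\Sigma$. If $s=n$, each is the sum of $\ka^\circ$ and a half-spin weight of $D_n$, so \eqref{sub} and (a) apply. If $s<n$, then $\ka$ and $\ka-\ep_s=\ka-\om_s+\om_{s-1}$ are supported on $\Sigma$. Passing from $\ka$ to $\ka-\ep_s$ lowers the left side of \eqref{ch} only for the chains $l,\dots,j$ with $j\ge s$, and lowers it by $1$. For these chains the value for $\ka$ equals the value for $l,\dots,n-1$, which exceeds $(n-l)(q-1)$. So both weights satisfy $(H_l)$, and \eqref{sub} applies.

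\smallskip
\emph{Case 3: $R=C_n,F_4,G_2$ and $\al_l$ is long.} Let $\al_h$ be the short root at the multiple bond. If $k_h>0$, put $\eta=\om_h$ and $\xi=\ka^\circ$. If $k_h=0$, then $(H_l^+)$ and $k_l=q-1$ force $R=F_4$, $l=1$ and $2k_2>q-1$. In this case put $\eta=\om_2$ and $\xi=\ka^\circ-\om_2$. As $q$ is odd, in both cases $\xi$ satisfies $(H_l)$, and $\ka-\eta-\xi$ is dominant. We claim that
\begin{equation}\label{eta}
\Pi(\eta+\zeta)=\Pi(\eta)+\Pi_\Sigma(\zeta)\quad\text{for all dominant $\zeta$ supported on $\Sigma$.}
\end{equation}
Granting this, \eqref{sub} yields
$$\Pi(\eta+\xi+q\om_l)=\Pi(\eta)+\Pi_\Sigma(\xi)+q\Pi_\Sigma(\om_l)\subseteq\Pi(\eta+\xi)+q\Pi(\om_l),$$
and we are done by (a).

To prove \eqref{eta}, let $t_i$ be the coordinates with respect to the simple roots of $\Sigma$, and let $M_i$ be the maximum of $t_i$ on $\Pi(\eta)$. Each coset of $\ZZ\Sigma$ in $\eta+Q$ contains a coordinatewise largest vector $\tau$ subject to $t_i\le M_i$ for all $i$. These vectors are listed in Table \ref{tb}. Each is dominant for $\Sigma$ and lies in $\Pi(\eta)$.

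Let $\mu\in\Pi(\eta+\zeta)=\Pi(\eta)+\Pi(\zeta)$ be dominant for $\Sigma$. Since $W\zeta=W(\Sigma)\zeta$, the maximum of $t_i$ on $\Pi(\zeta)$ is $t_i(\zeta)$. So $t_i(\mu-\zeta)\le M_i$ for all $i$. Hence, for one of the listed $\tau$,
$$\mu\in\Pi_\Sigma(\tau+\zeta)=\Pi_\Sigma(\tau)+\Pi_\Sigma(\zeta)\subseteq\Pi(\eta)+\Pi_\Sigma(\zeta).$$
Both sides of \eqref{eta} are $W(\Sigma)$-invariant, so this gives one inclusion. The other is clear.
\end{proof}

\begin{table}[h]
\centering
\caption{\label{tb} The vectors $\tau$ up to $W'$-conjugacy. For $F_4$ the central node of $D_4$ is written first.}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{c|c|c|c}
\hline
$R$ & $\eta$ & $(M_i)$ & $\tau$\\ \hline\hline
$C_n$ & $\om_{n-1}$ & $(\frac12,\dots,\frac12)$ & $\ep_1+\dots+\ep_i$, \ $i\equiv n-1\pmod 2$\\ \hline
$G_2$ & $\om_1$ & $(\frac23,\frac23)$ & $0$, \ $\om_1=(\frac23,\frac13)$\\ \hline
$F_4$ & $\om_3$ & $(2;\frac32,\frac32,\frac32)$ & $\om_1=(2;1,1,1)$, \ $\om_3=(2;\frac32,\frac32,1)$\\ \hline
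$F_4$ & $\om_2$ & $(3;2,2,2)$ & $\om_2=(3;2,2,2)$, \ $\om_1+\om_4=(3;2,\frac32,\frac32)$\\ \hline
\end{tabular}
\end{table}

\begin{proof}[Proof of Theorem {\rm\ref{t3}}]
For $q=p^r$ write $\lam=\ka+q\lam'$, where $\ka=\sum k_i\om_i=\sum_{i<r}p^i\lam_i$.

\smallskip
\emph{Sufficiency.} We show by induction on $r$ that $X(\ka)=\Pi(\ka)$. For $r=1$ this is Theorem \ref{prem}. If $\om_l$ occurs in $\lam_r$, then $a_l\ge q$, so $\ka$ satisfies $(H_l^+)$ and $k_l=q-1$. By Propositions \ref{ade}, \ref{bcfg} and (b), $\ka$ absorbs $\lam_r$. Hence $X(\ka+q\lam_r)=\Pi(\ka)+q\Pi(\lam_r)=\Pi(\ka+q\lam_r)$.

\smallskip
\emph{Necessity.} Let $X(\lam)=\Pi(\lam)$. By \eqref{st},
\begin{equation}\label{inc}
\Pi(\ka+q\lam')\subseteq\Pi(\ka)+q\Pi(\lam').
\end{equation}
By considering the weights $\mu$ such that the support of $\lam-\mu$ lies in a subdiagram $J$, we see that \eqref{inc} also holds for the root system of $J$ and the restrictions of $\ka,\lam'$ to it. Denote the left side of \eqref{ch} by $L=L(j_1,\dots,j_m)$. For $1<s\le m$ we have
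\begin{equation}\label{sup}
L(j_1,\dots,j_m)\ge L(j_1,\dots,j_{s-1})+L(j_s,\dots,j_m).
\end{equation}

Suppose first that $L<m(q-1)$ for some chain with $a_{j_1}\ge q$, and take $m$ minimal. By \eqref{sup}, $a_{j_s}<q$ for $s>1$. Let $J$ be the chain. Then $J=A_m$, and $\lam'$ restricts to $a\om_1$ with $a\ge1$. Write weights as vectors with $m+1$ entries, so that the elements of $\Pi(\ka)$ and $\Pi(a\om_1)$ are non-negative integer vectors with sums $L$ and $a$. Let $v$ be an integer vector with sum $L+q$ whose entries differ by at most $1$. Then $v\in\Pi(\ka+q\om_1)$, so
$$\mu=v+(a-1)q\ep_1\in\Pi(\ka+qa\om_1).$$
As $L+q\le(m+1)(q-1)$, the entries of $v$ lie between $0$ and $q-1$, and $\sum_i\lfloor\mu_i/q\rfloor=a-1$. But \eqref{inc} gives $\mu=\si+q\nu$ with all $\si_i\ge0$ and $\sum\nu_i=a$, which is impossible. This proves \eqref{ch}.

Now suppose that $L=m(q-1)$ for a chain for which strict inequality is required, and take $m$ minimal. Again $a_{j_s}<q$ for $s>1$ by \eqref{sup}. Also $a_h<q$, since $k_h\ne q-1$. Let $J$ consist of the chain and $h$, so that $J=B_{m+1}$ or $J=G_2$.

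If $J=B_{m+1}$, then $\lam'$ restricts to $a\om_1$ with $a\ge1$. Take $v=(q-1,\dots,q-1)$, which has sum $L+q-1$ and lies in $\Pi(\ka+q\om_1)$, and define $\mu$ as above. By \eqref{inc}, $\mu=\si+q\nu$ with integer vectors satisfying $\sum|\si_i|\le L$ and $\sum|\nu_i|\le a$. Since $\sum\mu_i=L+aq-1$, we get $\sum\nu_i=a$ and $\sum\si_i=L-1$. Hence all $\si_i\ge0$, and we have the same contradiction.

If $J=G_2$, then $\ka=(q-1)\om_2$ and $\lam'=a\om_2$ with $a\ge1$. The weight $c\om_2-\al_1-t\al_2$ lies in $\Pi(c\om_2)$ exactly when $1\le t\le c$. So $\lam-\al_1-q\al_2\in\Pi(\lam)$, while neither $\ka-\al_1$ nor $\ka-\al_1-q\al_2$ lies in $\Pi(\ka)$. This contradicts \eqref{inc}.
\end{proof}

\section{Characters of finite tori}

We keep the notation of Theorem \ref{t4} and write $\sq$ for $\sq_R$. Restriction identifies $\Omega/(F-1)\Omega$ with the character group of $T^F$ \cite[\S3.2]{Ca}. So $\theta$ occurs in $V_\lam$ if and only if $Fz-z\in X(\lam)$ for some $z\in\Lambda_\theta$.

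The map $F$ is an expanding similarity of $E$, and it normalizes $W$. Hence $y\sq y'$ implies $Fy\sq_{FR}Fy'$. For Suzuki and Ree groups we have $FR=p^k\widetilde R$ for some $k\ge0$, and otherwise $FR=p^{k+1}R$. In both cases $\lam=\lam_0+\dots+p^k\lam_k$, and in the first case $\lam_k$ is supported on the short roots. By Lemma \ref{short} and Propositions \ref{chain}, \ref{pi} and \ref{all}, the set $X(\lam)$ is $(R,FR)$-admissible.

For $x\in E$ let $\ell(x)$ be the number of hyperplanes $\lan\,\cdot\,,\al\ran=c$ $(\al\in R$, $c\in\ZZ)$ which strictly separate $0$ from $x$.

\begin{lemma}\label{len}
$(1)$ If $y\sq x$ and $y\notin Wx$, then $\ell(y)<\ell(x)$.

$(2)$ If $Fz-z\in X(\lam)$, then $\ell(z)\le N$.
\end{lemma}

\begin{proof}
(1) The function $\ell$ is $W$-invariant. If $0<c<\lan x,\al\ran$, then $x-c\al$ is $W$-conjugate to $sx$, where $s$ is the reflection in the hyperplane $\lan\,\cdot\,,\al\ran=c$. Let $A$ and $B$ be the alcoves containing $u+\epsilon x$ and $u+(1-\epsilon)x$, where $u$ is generic and $0<|u|\ll\epsilon\ll1$. They are separated by exactly the $\ell(x)$ hyperplanes above, and the mirror of $s$ is one of them. So fewer hyperplanes separate $A$ from $sB$, see \cite[Chapters 4, 5]{Hu}. Since $0\in\overline A$ and $sx\in s\overline B$, we get $\ell(sx)<\ell(x)$.

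(2) Write $x\le y$ if $y-x$ is a non-negative real combination of simple roots. Let $F_0\in WF$ preserve the dominant chamber, let $z^+$ be the dominant conjugate of $z$, and let $\rho=\sum\om_i$. Then $F_0z^+$ is conjugate to $Fz\in z+X(\lam)$. Hence
$$(F_0-1)z^+\le\lam\le\sum(q_{\al_i}-1)\om_i=(F_0-1)\rho.$$
The map $(F_0-1)^{-1}=\sum_{t\ge1}F_0^{-t}$ preserves $\le$, so $z^+\le\rho$. Therefore
$\ell(z)\le\sum_{\al>0}\lan z^+,\al\ran\le\sum_{\al>0}\lan\rho,\al\ran=N$.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{t4}}]
Let $C$ be a coset as in the theorem. Then all $y_t$ lie in $C$. We have $y_0\sq y$ for every $y\in C$. Indeed, some set $\Pi(\ka)\subseteq Q$ contains both $0$ and $y_0-y$, and $0$ is an element of it nearest to $y_0$, so Proposition \ref{pi} applies. In particular $y_0\sq y_1$. By Lemma \ref{mono} and induction, $y_t\sq y_{t+1}$ for all $t$.

Suppose that $\theta$ occurs, so $Fz-z\in X(\lam)$ for some $z\in\Lambda_\theta$, and take $C=z+Q$. Then $y_0\sq z$. If $y_t\sq z$, then Lemma \ref{mono} gives $y_{t+1}\sq Fz-(Fz-z)=z$. By Lemma \ref{len}, $\ell(y_t)\le N$ for all $t$, and hence $y_{t+1}\in Wy_t$ for some $t\le N$.

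Conversely, let $|y_{t+1}|=|y_t|$, and put $y=y_t$, $y'=y_{t+1}$. Then $Fy-y'\in X(\lam)$, and $y'=wy$ for some $w\in W$ by \eqref{norm}. The map $v\mapsto wv+y-y'$ belongs to the affine Weyl group $Q\rtimes W$ and fixes $y$. So it is a product of reflections fixing $y$ \cite[\S4.8]{Hu}. Thus $w$ lies in the Weyl group $W_\theta$ of $R_\theta$.

If $F\be=q_\al\al$, then $\lan Fy,\al\ran=q_\al\lan y,\be\ran$. Since $Fy\in\Lambda_\theta$, it follows that $F$ permutes the roots of $R_\theta$ up to positive scalars, that $F$ normalizes $W_\theta$, and that $\lan Fy,\al\ran\in q_\al\ZZ$ for all $\al\in R_\theta$ and $y\in\Lambda_\theta$. Let $R_\theta^+$ be a positive system preserved by $F$. Replacing $y,y'$ by $uy$, $FuF^{-1}y'$ for a suitable $u\in W_\theta$, we may assume that $y$ is dominant for $R_\theta^+$. Then so is $Fy$.

If $y'\ne y$, there is a simple root $\al$ of $R_\theta^+$ with $\lan y',\al\ran<0$. The number $d=\lan Fy,\al\ran$ lies in $q_\al\ZZ$, and $0\le d\le\lan Fy-y',\al\ran$. As $X(\lam)$ is $FR$-closed, it contains
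$$s_\al(Fy-y'-d\al)=Fy-s_\al y'.$$
Finitely many such replacements turn $y'$ into $y$. So $Fy-y\in X(\lam)$, and $\theta$ occurs in $V_\lam$.
\end{proof}

\begin{remar}
The assumption that $(T,\theta)$ is maximally split was used only in the last two paragraphs. So the condition of Theorem \ref{t4} is necessary for every pair $(T,\theta)$.
\end{remar}

\end{document}
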